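\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\re}{Re}

\title{Optimal regularity of normal forms for integrable hamiltonian
systems near focus-focus and other non-degenerate singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An integrable system of class $C^r$, $r\ge2$, has a symplectic normalisation of class $C^{r/2-1}$ near a focus-focus point, and this exponent is optimal for every $r$. In any dimension, $r/2-1$ is the critical exponent for every non-degenerate singularity with a hyperbolic or focus-focus component, as soon as $r>4$.
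\end{abstract}

\section{Introduction and statement of the results}

Eliasson's theorem \cite{El84} says that near a non-degenerate singular point, the foliation of a $C^\infty$ integrable system is symplectomorphic to that of its quadratic part. The analytic version is due to Vey \cite{Vey}. In the $C^\infty$ category, one degree of freedom was treated in \cite{CV} and the elliptic case in \cite{El90,DM}. Complete proofs for the focus-focus point were given by V\~u Ng\d{o}c and Wacheux \cite{VW} and by Chaperon \cite{Ch}. For mixed types and singular orbits see \cite{Mi,MZ} and the survey \cite{Zu}.

The aim of this article is to find how regular the normalisation is when the system has only finitely many derivatives. Finite differentiability has been studied near regular fibres \cite{AX}, and for a single map or flow near a hyperbolic fixed point \cite{BLW}. We know of no earlier determination of the loss of derivatives in Eliasson's theorem. It turns out that half of them are lost.

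For real $r\geq0$, $C^r$ is the usual class if $r$ is an integer, and the H\"older class $C^{\lfloor r\rfloor,r-\lfloor r\rfloor}$ otherwise. Let $(M,\omega)$ be a smooth symplectic $2n$-manifold. A \emph{$C^r$ integrable system}, $r\ge2$, is a $C^r$ map $F=(f_1,\dots,f_n)$ with $\{f_i,f_j\}=0$. On $\R^{2n}$ we use $\omega_0=\sum d\xi_i\wedge dx_i$ and $\{f,g\}=\sum(\partial_{\xi_i}f\,\partial_{x_i}g-\partial_{x_i}f\,\partial_{\xi_i}g)$.

\begin{defi}
A singular point $m$ of $F$ is \textbf{non-degenerate} if the Hessians of those linear combinations of the $f_i$ which are critical at $m$ form a Cartan subalgebra of the quadratic forms on $\ker dF(m)/(\ker dF(m))^\omega$.
\end{defi}

By Williamson's classification \cite{Wi}, such a point has a \emph{model} $q=(q_1,\dots,q_n)$, which is a product of \emph{blocks} of four kinds: regular ($\xi$ on $\R^2$), elliptic ($\frac12(x^2+\xi^2)$ on $\R^2$), hyperbolic ($x\xi$ on $\R^2$), and focus-focus, that is,
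\[
q_1=x_1\xi_1+x_2\xi_2,\qquad q_2=x_1\xi_2-x_2\xi_1\qquad\text{on }\R^4 .
\]
A \emph{focus-focus point} is one whose model is this last block alone.

\begin{defi}
A \textbf{$C^s$ symplectic chart} at $m$ is a germ of homeomorphism $\Psi:(\R^{2n},0)\to(M,m)$ such that $\Psi$ and $\Psi^{-1}$ are $C^s$ and $\Psi^*\omega=\omega_0$. For $0\le s<1$, which we only consider at focus-focus points, the last condition means that $\Psi$ is a $C^1$ symplectomorphism outside $\{q=0\}$.
\end{defi}

\begin{theo}\label{th:ff}
Let $2\le r\le\infty$ and let $m$ be a focus-focus point of a $C^r$ integrable system $F$. There exist a symplectic chart $\Psi$ at $m$ of class $C^{r/2-1}$ and a local diffeomorphism $G$ of $\R^2$ of class $C^{r/2}$ such that
\[
F\circ\Psi=G(q_1,q_2).
\]
Outside $\{q=0\}$, the chart is of class $C^{r-1}$.
\end{theo}

The case $r=\infty$ is the theorem of \cite{VW,Ch}. No value of $r$ is excluded, and there is no logarithmic loss at integers: for instance $C^{2k}$ systems have $C^{k-1}$ charts.

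Apart from the endpoint, the same exponent holds in all dimensions, for all ranks and all Williamson types.

\begin{theo}\label{th:gen}
Let $m$ be a non-degenerate singular point, with model $q$, of a $C^r$ integrable system $F$, $r<\infty$. Put $\mu=2$ if $q$ has a hyperbolic or focus-focus block, and $\mu=1$ otherwise. For every $s$ with $1\le s<r/\mu-1$ there is a $C^s$ symplectic chart $\Psi$ at $m$ such that
\begin{equation}\label{eq:nf}
\{f_i\circ\Psi,q_j\}=0\qquad\text{for all }i,j.
\end{equation}
More precisely $d(F\circ\Psi)=A\,dq$, where $A$ is a continuous invertible matrix.
\end{theo}

Condition \eqref{eq:nf} is the usual form of Eliasson's theorem. Without hyperbolic blocks it means that $F\circ\Psi$ is a function of $q$. Notice that the loss does not grow with the number of blocks.

\begin{theo}\label{th:sharp}
Let $2\le r<\infty$.
\begin{itemize}
\item[(a)] There is a $C^r$ system with a focus-focus point for which $F\circ\Psi=G\circ q$ has no solution with $G$ a local homeomorphism and $\Psi$ a $C^s$ symplectic chart, $s>r/2-1$.
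\item[(b)] Every model with a hyperbolic or focus-focus block is the model of a $C^r$ system for which \eqref{eq:nf} holds in no $C^s$ symplectic chart with $s\ge1$ and $s>r/2-1$.
\end{itemize}
\end{theo}

Thus the focus-focus case is settled for the whole range of $r$. In particular, all $C^r$ focus-focus points have a $C^1$ normalisation if and only if $r\ge4$. For the other models, we do not know whether the endpoint is attained in Theorem~\ref{th:gen}.

The exponent has a simple geometric meaning. A perturbation of size $\rho^r$ at distance $\rho$ from $m$ is felt by the leaves $q=c$ with $|c|\approx\rho^2$. It changes their action by $|c|^{r/2}$, and the chart involves one derivative of the action.

Theorem~\ref{th:ff} is proved in Sections~\ref{s:birk} and~\ref{s:gen} by gluing two generating functions. The logarithm which appears there is that of the focus-focus action \cite{VN}. Theorem~\ref{th:gen} is proved in Sections~\ref{s:cohom} and~\ref{s:iter} by a Newton scheme with smoothed data, in the manner of Moser and Zehnder \cite{Ze}. The linearised equation loses half of the derivatives, so it is not tame in the usual norms; the main point is to find weighted norms whose length scale it preserves. Neither proof uses the $C^\infty$ theorem. Section~\ref{s:sharp} contains the counterexamples.

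\subsection{Complex variables}

On a focus-focus block we put $z=x_1-ix_2$, $w=\xi_1+i\xi_2$ and $y=(z,w)$. We identify the target $\R^2$ with $\C$. Then
\[
q=q_1+iq_2=zw,\qquad \omega_0=d\re(w\,dz)=-d\re(z\,dw),
\]
and for $\gamma\in\C$ the hamiltonian flow of $\re(\gamma q)$ is $(e^{t\gamma}z,e^{-t\gamma}w)$. The same formulas hold on a hyperbolic block, with $z,w,\gamma$ real.

\section{Birkhoff normal form at finite order}\label{s:birk}

In this section and the next, $m=0\in\R^4$ is a focus-focus point and $F(0)=0$. We assume $r<\infty$ until the last paragraph of Section~\ref{s:gen}. We are free to compose $F$ on the right with smooth symplectomorphisms and on the left with $C^r$ diffeomorphisms. The symbol $O^*(\rho^r)$ means $o(\rho^r)$ if $r$ is an integer and $O(\rho^r)$ otherwise. In both cases it is $o(\rho^{\lfloor r\rfloor})$.

\begin{lemm}\label{l:dyadic}
Let $s\ge0$ and $\mathcal A=\{\frac12\le|y|\le2\}\subset\R^d$. Let $f$ be defined on a punctured neighbourhood of $0$, with $\norm{f(\rho\,\cdot)}_{C^s(\mathcal A)}=o(\rho^s)$ as $\rho\to0$. Then $f$ extends to a $C^s$ function whose derivatives of order $\le s$ vanish at $0$, and the same estimate holds with any ball in place of $\mathcal A$.
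\end{lemm}

\begin{proof}
We have $\partial^\alpha f=o(|y|^{s-|\alpha|})$ for $|\alpha|\le s$, which gives the $C^{\lfloor s\rfloor}$ extension. Consider the H\"older quotient of a top derivative at two points with $|y'|\le|y|$. If $|y-y'|\le|y|/2$, it is bounded by the hypothesis with $\rho=|y|$. Otherwise it is bounded by the pointwise estimate.
\end{proof}

\begin{lemm}\label{l:birk}
We may assume that $F=q+R$, where $\norm{R(\rho\,\cdot)}_{C^r(B)}=O^*(\rho^r)$ for every ball $B$.
\end{lemm}

\begin{proof}
It suffices to remove the Taylor polynomial of degree $\lfloor r\rfloor$ of $R$, as in \cite[\S2]{VW}. Linear changes give $F=q+o(|y|^2)$. Suppose $f_i=q_i+R_i+o(|y|^k)$, with $R_i$ homogeneous of degree $k$ and $3\le k\le r$. The terms of degree $k$ in $\{f_1,f_2\}=0$ give $\{q_1,R_2\}=\{q_2,R_1\}$. The operators $\{q_i,\cdot\}$ are diagonal on the monomials in $z,\bar z,w,\bar w$, and their joint kernel consists of the polynomials in $q_1,q_2$. Hence $R_i=\{q_i,\chi\}+g_i(q_1,q_2)$ with real homogeneous polynomials $\chi,g_i$. We compose with the time-one flow of $\chi$, and replace $F$ by $F-g(F)$.
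\end{proof}

We now write the fibres as graphs. For a small $\rho_0$, let
\[
\Omega=\{(z,c)\in\C^2:\ 0<|z|\le\rho_0,\ |c|\le9|z|^2\}.
\]
For a function $f$ on $\Omega$, let $[f]_{s,\rho}$ be the $C^s$ norm of $f(\rho z,\rho^2c)$ on $\{\frac18\le|z|\le4,\ |c|\le9|z|^2\}$. The equation $F(z,(c+a)/z)=c$ reads $a=-R(z,(c+a)/z)$. After rescaling, its right-hand side is $C^r$-small. By the implicit function theorem it has a unique solution $a=a_+(z,c)$ with $|a|\le|z|^2$, and
\begin{equation}\label{eq:a}
[a_+]_{r,\rho}=O^*(\rho^r).
\end{equation}
Near the origin, $(z,c=F)$ are thus coordinates on a region containing the cone $\{|w|<2|z|\}$, and there $a_+=q-F$. Exchanging $z$ and $w$, we get $a_-(w,c)$ with the same properties. The fibres are lagrangian, so for fixed $c$ the forms
\[
\beta_+=\re(a_+\,dz/z),\qquad\beta_-=\re(a_-\,dw/w)
\]
are closed. Where $c/q$ is near $1$, we set
\[
\Lambda(c,q)=\re\big(q-c+c\log(c/q)\big),
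\]
so that
\begin{equation}\label{eq:Lambda}
d\Lambda=\re\big((q-c)\,dq/q+\log(c/q)\,dc\big).
\end{equation}
For small $c\ne0$, the \emph{neck} of the fibre $F=c$ is the annulus $\frac12|c|^{1/2}\le|z|\le2|c|^{1/2}$ of the first coordinate system. It also lies in the second one, and it contains all points of the fibre where $|z|/2<|w|<2|z|$. Along the neck, $d\Lambda=\beta_++\beta_-$.

\begin{lemm}
We may also assume that $\beta_+$ and $\beta_-$ are exact for each $c$.
\end{lemm}

\begin{proof}
Let $\varpi(c)$ be the period of $\beta_+$. Computing it on $|z|=\rho_0$ shows that $\varpi$ is $C^r$. Computing it on $|z|=|c|^{1/2}$ shows that $\varpi=o(|c|^{\lfloor r\rfloor/2})$. Hence $c\mapsto c-i\varpi(c)/2\pi$ is a local $C^r$ diffeomorphism, and $\varpi(F)$ has zero Taylor polynomial of degree $\lfloor r\rfloor$. We may therefore replace $F$ by $F-i\varpi(F)/2\pi$ in Lemma~\ref{l:birk}. This does not change the fibres. Since $\oint\re(w\,dz)=-2\pi\operatorname{Im}c+\varpi(c)$, the new period vanishes. So does that of $\beta_-=d\Lambda-\beta_+$, for $c\neq0$ and then by continuity for $c=0$.
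\end{proof}

\section{Generating functions in the focus-focus case}\label{s:gen}

\subsection{Choice of the primitives}

\begin{lemm}\label{l:S}
There are $C^r$ functions $S_\pm$ on $\Omega$, which for fixed $c$ are primitives of $\beta_\pm$, such that $[S_\pm]_{r,\rho}=o(\rho^r|\log\rho|)$.
\end{lemm}

\begin{proof}
We treat $S_+$. Let $\rho_j=2^{-j}\rho_0$ and $k=\lceil r/2\rceil\le r$. For $j\ge1$ and $|c|\le9\rho_j^2$, put $s_j(c)=\int_{\rho_{j-1}}^{\rho_j}\beta_+$. By \eqref{eq:a}, the $C^r$ norm of $s_j(\rho_j^2\,\cdot)$ is $e_j\rho_j^r$, where $e_j$ is bounded, and tends to $0$ if $r$ is an integer.

Let $p_j$ be the Taylor polynomial of degree $k-1$ of $s_j$ at $0$. Its coefficients of degree $l$ are $O(\rho_j^{r-2l})$, and $r-2l>0$. So $P=\sum p_j$ converges, and we set
\[
S_+(z,c)=\int_{\rho_0}^z\beta_+-P(c).
\]
Given $\rho$, choose $J$ with $\rho_{J+1}<4\rho\le\rho_J$ and write
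\[
S_+=\int_{\rho_J}^z\beta_+\ -\ \sum_{j>J}p_j\ +\ \sum_{j\le J}(s_j-p_j).
\]
In the norm $[\,\cdot\,]_{r,\rho}$, the first two terms are $O(\rho^r)$. Since $s_j-p_j$ vanishes to order $k$, the third is at most a constant times
\[
\sum_{j\le J}e_j\rho_j^r(\rho/\rho_j)^{2k}=\rho^r\sum_{j\le J}e_j(\rho/\rho_j)^{2k-r}.
\]
This is $O(\rho^r)$ if $2k>r$. If $2k=r$, then $e_j\to0$ and it is $o(J\rho^r)$.
\end{proof}

\subsection{A gluing lemma}

The function $\Lambda-S_+-S_-$ is constant on each neck. Call its value $\sigma(c)$. Evaluating at $z=|c|^{1/2}$ and using \eqref{eq:a} and Lemma~\ref{l:S}, we find
\[
\norm{\sigma(\rho^2\,\cdot)}_{C^r(\mathcal A)}=o(\rho^r|\log\rho|).
\]
We shall remove $\sigma$ by relabelling the fibres, and this will also absorb the logarithm.

\begin{lemm}\label{l:glue}
There is a real $C^{r/2}$ function $\theta$ near $0\in\C$, of class $C^r$ outside $0$, with $\norm{\theta(\rho^2\,\cdot)}_{C^{r/2}(B)}=o(\rho^r)$ on every ball $B$, and such that
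\[
\int_0^{\theta(c)}\log|c-t|\,dt=\sigma(c)\qquad(c\ne0).
\]
\end{lemm}

\begin{proof}
By monotonicity there is at most one solution with $|\theta|\le|c|/2$. Put $c=\rho^2c'$ with $c'\in\mathcal A$, and $\theta=\rho^2\theta'$ with $|\theta'|\le\frac14$. The equation becomes
\[
\theta'+\frac1{2\log\rho}\int_0^{\theta'}\log|c'-t|\,dt=\frac{\sigma(\rho^2c')}{2\rho^2\log\rho}.
\]
The left-hand side vanishes at $\theta'=0$ and tends to $\theta'$ in $C^\infty$ as $\rho\to0$. The right-hand side is $o(\rho^{r-2})$ in $C^r(\mathcal A)$. So there is a solution $\theta'$, and it is $o(\rho^{r-2})$ in $C^r(\mathcal A)$. We conclude by Lemma~\ref{l:dyadic}, with exponent $r/2$ and scale $\rho^2$.
\end{proof}

The map $g(c)=c-\theta(c)$ is a local $C^{r/2}$ diffeomorphism tangent to the identity. Put $\tilde F=g(F)$ and, on the cones $|w|<2|z|$ and $|z|<2|w|$ respectively,
\[
\tilde S_+=S_+(z,F)+\theta(F)\log|z|,\qquad\tilde S_-=S_-(w,F)+\theta(F)\log|w|.
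\]
By \eqref{eq:Lambda} and Lemma~\ref{l:glue}, $\Lambda(\tilde F,q)-\Lambda(F,q)=\theta(F)\log|q|-\sigma(F)$. Hence on the intersection of the cones
\begin{equation}\label{eq:glue}
\tilde S_++\tilde S_-=\Lambda(\tilde F,q).
\end{equation}

\subsection{Proof of Theorem~\ref{th:ff}}

Let $s=r/2-1$. Define complex functions $\tau_\pm(z,c)$ on $\Omega$ by the following identity between real linear forms in $dc$:
\[
\re(\tau_\pm\,dg)=d_cS_\pm+\log|z|\,d\theta .
\]
They are $C^s$, they are $C^{r-1}$ where $c\ne0$, and
\begin{equation}\label{eq:tau}
[\tau_\pm]_{s,\rho}=o(\rho^{r-2}|\log\rho|).
\end{equation}
We view $\tau_+(z,F)$ and $\tau_-(w,F)$ as functions on the two cones. Then
\begin{equation}\label{eq:dS}
d\tilde S_+=\re\Big((q-\tilde F)\frac{dz}z+\tau_+d\tilde F\Big),\qquad
d\tilde S_-=\re\Big((q-\tilde F)\frac{dw}w+\tau_-d\tilde F\Big).
\end{equation}
Differentiate \eqref{eq:glue}. Since $d\tilde F$ is onto, we get $\tau_++\tau_-=\log(\tilde F/q)$ on the intersection of the cones. The two formulas
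\[
\Phi=\big(ze^{\tau_+},\ \tilde Fe^{-\tau_+}/z\big),\qquad
\Phi=\big(\tilde Fe^{-\tau_-}/w,\ we^{\tau_-}\big)
\]
therefore define a single $C^s$ map on a punctured neighbourhood of $0$. We put $\Phi(0)=0$. Clearly $q\circ\Phi=g(F)$. Where $F\neq0$, the map $\Phi$ is $C^{r-1}$, and \eqref{eq:dS} gives on the first cone
\[
\Phi^*\re(w\,dz)=\re(w\,dz)+d\big(\re(\tau_+\tilde F)-\tilde S_+\big).
\]
A symmetric formula holds on the second cone. Taking $d$, in the sense of distributions if need be, we get $\Phi^*\omega_0=\omega_0$ where $F\neq0$. It remains to show that $\Phi$ is a local homeomorphism at $0$ with $\Phi$ and $\Phi^{-1}$ of class $C^s$. The theorem then holds with $\Psi=\Phi^{-1}$ and $G=g^{-1}$.

If $r>2$, then \eqref{eq:tau} and $\tilde F-q=R-\theta(F)$ give
\begin{equation}\label{eq:Phi}
\norm{(\Phi-\id)(\rho\,\cdot)}_{C^s(\mathcal A)}=O(\rho^{r-1}|\log\rho|)=o(\rho^s).
\end{equation}
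So $\Phi$ is $C^s$ by Lemma~\ref{l:dyadic}. If $r\geq4$ we also get $d\Phi(0)=I$, and the inverse function theorem concludes.

\paragraph{The case $2\le r<4$.}
By \eqref{eq:tau}, $|\Phi(y)|=|y|^{1+o(1)}$, so $\Phi$ is continuous and vanishes only at $0$. On the first cone, use the local coordinates $(\zeta=\log z,\,c=F)$ at the source and $(\log z,q)$ at the target. Then $\Phi$ reads $(\zeta,c)\mapsto(\hat\zeta,\hat c)=(\zeta+\tau_+,g(c))$. The derivative of $\tau_+$ in $\zeta$ exists and is $O(|d_ca_+|+|d\theta|)=o(1)$. Hence, for two nearby points,
\begin{equation}\label{eq:inv}
|c-c'|\le2|\hat c-\hat c'|,\qquad
|\zeta-\zeta'|\le2|\hat\zeta-\hat\zeta'|+2|\tau_+(e^\zeta,c)-\tau_+(e^\zeta,c')|.
\end{equation}
The same holds on the second cone. So $\Phi$ is locally injective outside $0$, and it is a local homeomorphism there by invariance of domain.

Take a small ball $B$ about $0$, and a ball $B'$ about $0$ disjoint from $\Phi(\partial B)$. The map $\Phi:(B\cap\Phi^{-1}B')\setminus0\to B'\setminus0$ is proper, hence a covering. As $B'\setminus0$ is simply connected, the component which contains a punctured neighbourhood of $0$ is mapped bijectively. Thus $\Phi$ is a local homeomorphism at $0$, which settles $r=2$.

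If $2<r<4$, then \eqref{eq:Phi} gives $\Psi(y)=y+o(|y|)$. Together with \eqref{eq:inv} and \eqref{eq:tau}, this shows that $\norm{\Psi(\rho\,\cdot)}_{C^s(\mathcal A)}=O(\rho)=o(\rho^s)$. So $\Psi$ is $C^s$.

\paragraph{The case $r=\infty$.}
By the formal normal form and Borel's lemma \cite[\S2]{VW}, we may take $R$ flat. In Lemma~\ref{l:S}, the sum of the Taylor series of the $s_j$ then converges coefficientwise, and we let $P$ be a smooth function with this Taylor series. For each finite $r$, this changes $S_\pm$ by $O(\rho^r)$ in the norm $[\,\cdot\,]_{r,\rho}$. The estimates above thus hold for all $r$ with the same $\theta$ and $\Phi$, which are therefore smooth. \qed

\section{The cohomological equation at a given scale}\label{s:cohom}

Now $q$ is any model. We write $y=(y_b)$ for the decomposition into blocks, and $X_i=\{q_i,\cdot\}$. A function is \emph{invariant} if all the $X_i$ annihilate it. For $\frac12\le\rho\le1$, let $D_\rho$ be the product of the following sets:
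\begin{itemize}
\item $\{|x|,|\xi|<\rho\}$ in a regular block, and $\{|y_b|<\rho\}$ in an elliptic block;
\item $\{|x|,|\xi|<\rho,\ |x||\xi|<\rho^2/2\}$ in a hyperbolic or focus-focus block, where $x,\xi$ lie in $\R$ or $\R^2$.
\end{itemize}

\subsection{Weighted norms}

For $0<\delta<\frac12$, put $\ell_b=\delta$ in the regular and elliptic blocks, and
\[
\ell_b(y)=\delta^2\,(\delta^2+|y_b|^2)^{-1/2}
\]
in the others. Define
\[
\norm f_{\delta,k}=\max_{|\alpha|\le k}\ \sup_{D_\rho}\ \prod_b\ell_b^{|\alpha_b|}\,|\partial^\alpha f| .
\]
From now on, the constants implied by $\lesssim$ do not depend on $\delta$ or $\rho$. We have
\[
\delta^\mu\lesssim\ell_b\le\delta,\qquad|\nabla\ell_b|\le\tfrac12,\qquad|\partial^\alpha\ell_b|\lesssim\ell_b^{1-|\alpha|}.
\]
If $\delta'<\delta$, the corresponding weights satisfy $\ell'_b/\ell_b\le\delta'/\delta$. In particular $\norm f_{\delta',k}\le\norm f_{\delta,k}$.

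On the \emph{box} $\{y':|y'_b-y_b|\le\ell_b(y)\text{ for all }b\}$ at $y$, the weights differ from their values at $y$ by a factor at most $2$. When the box is rescaled to unit size, our norm becomes equivalent there to the $C^k$ norm. So products are bounded, $\norm{\nabla f}_{\delta,k}\lesssim\delta^{-\mu}\norm f_{\delta,k+1}$, and
\begin{equation}\label{eq:interp}
\norm f_{\delta,k}\lesssim\norm f_{\delta,0}^{1-k/L}\,\norm f_{\delta,L}^{k/L}\qquad(k\le L).
\end{equation}
On the left of \eqref{eq:interp}, and whenever boxes are used, $\rho$ must be decreased by $O(\delta)$. We leave this out of the notation.

\subsection{A homotopy formula}

A \emph{cochain} is a function with values in the exterior algebra of $\R^n$, and $d_qU=\sum e_i\wedge X_iU$. This is the complex underlying the singular Poincar\'e lemma of \cite{MV}. As in \cite{CV,VW}, we average along the periodic flows and integrate along the others.

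\begin{prop}\label{p:hom}
For every $k\ge1$ there is $k'$ with the following property. For all $\delta,\rho$ there are linear operators $\cH$ and $\Pi$ on the $C^{k'}$ cochains on $D_\rho$, of degrees $-1$ and $0$, such that $\Pi U$ is invariant,
\[
\norm{\cH U}_{\delta,k}+\norm{\Pi U}_{\delta,k}\lesssim|\log\delta|^n\norm U_{\delta,k'},
\]
and $U=d_q\cH U+\cH d_qU+\Pi U$ when $U$ is $C^{k'+1}$.
\end{prop}

\begin{proof}
For each $X=X_i$ and each $k$, we shall construct operators $h,P$ on functions, commuting with the other $X_j$, such that
\begin{equation}\label{eq:hP}
Xh=I-P,\qquad XP=PX=0,
\end{equation}
and such that $h$, $P$ and $hX$ have norm $\lesssim|\log\delta|$ from some $\norm\cdot_{\delta,k'}$ to $\norm\cdot_{\delta,k}$.

This is enough. Indeed, let $\cH_i$ be $h_i$ composed with the contraction by $e_i$, and let $\Pi_i=I-d_q\cH_i-\cH_id_q$. Then $\Pi_i$ acts as $P_i$ on the components containing $e_i$, and as $I-h_iX_i$ on the others. It commutes with $d_q$ and with $X_j$ for $j\ne i$, and $X_i\Pi_i=0$. We take
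\[
\Pi=\Pi_n\cdots\Pi_1,\qquad\cH=\sum_i\cH_i\Pi_{i-1}\cdots\Pi_1,
\]
choosing the orders of differentiability successively for $i=n,\dots,1$.

Let $\varphi^t$ be the flow of $X$. If $X=\partial_x$, take $P=0$ and $hf=\int_0^xf$. If $X$ generates a rotation, take
\[
Pf=\frac1{2\pi}\int_0^{2\pi}f\circ\varphi^t\,dt,\qquad hf=\frac1{2\pi}\int_0^{2\pi}t\,f\circ\varphi^t\,dt .
\]

The remaining case is $X=x\cdot\partial_x-\xi\cdot\partial_\xi$, in a hyperbolic or focus-focus block. The other blocks are parameters, and their weighted derivatives pass through all the formulas below. Put $Y=(u,v)=(x,\xi)/\delta$, so that $\varphi^t(u,v)=(e^tu,e^{-t}v)$. The bound $\norm f_{\delta,k'}\lesssim1$ means $|\partial_Y^\alpha f|\lesssim(1+|Y|)^{|\alpha|}$ for $|\alpha|\le k'$.

Write the Taylor polynomial of degree $2k$ of $f$ at $Y=0$ as $T^0f+T^1f$, where $T^0f$ collects the monomials having the same degree in $u$ and in $v$. These span the kernel of $X$, and $X$ is invertible on the span of the others. Let $\beta$ be a cut-off function supported in $[-1,1]$ and equal to $1$ near $0$. Set
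\[
Pf=\beta(|u|^2|v|^2)\,T^0f,\qquad h^0f=\beta(|Y|^2)\,X^{-1}T^1f,\qquad g=f-Pf-Xh^0f .
\]
Then $XP=PX=0$. The operator $P$ is bounded, because $Pf$ is a smooth compactly supported function of the products $u_iv_j$, whose gradients are $O(|Y|)$. Moreover $g$ vanishes to order $2k+1$ at $Y=0$. So, for $k'$ large,
\begin{equation}\label{eq:g}
|\partial_Y^\alpha g|\lesssim\min\big(|Y|^{2k+1-|\alpha|},|Y|^{|\alpha|}\big)\qquad(|\alpha|\le k).
\end{equation}

Let $\psi$ be a smooth function of $|u|^2/|Y|^2$, supported in $|v|\le2|u|$, with $1-\psi$ supported in $|u|\le2|v|$. Then $\psi g$ also satisfies \eqref{eq:g}. Put
\[
Jg=\int_{-\infty}^0(\psi g)\circ\varphi^t\,dt-\int_0^\infty((1-\psi)g)\circ\varphi^t\,dt .
\]
Where the first integrand is non-zero, $(e^{-t}|v|)^2\le2|u||v|$, so only values of $g$ on $D_\rho$ are used. There we also have $|\varphi^tY|\approx\lambda:=e^t|u|$. By \eqref{eq:g}, the derivatives of order $l\le k$ of this integrand are
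\[
\lesssim e^{-lt}\min(\lambda^{2k+1-l},\lambda^l)=|u|^l\min(\lambda^{2k+1-2l},1)\le|u|^l\min(\lambda,1).
\]
Since $dt=d\lambda/\lambda$ and $|u|\le1/\delta$, the integral of this bound is $\lesssim|u|^l|\log\delta|$. The second integral is symmetric. Thus $Jg$ is $C^k$, $\norm{Jg}_{\delta,k}\lesssim|\log\delta|$, and $XJg=g$. So $hf=h^0f+Jg$ satisfies \eqref{eq:hP}. In a focus-focus block, all these operators commute with the rotation.

Finally, let $g_1=f-Pf-\beta(|Y|^2)T^1f$, which also satisfies \eqref{eq:g}. We have $hXf=\beta(|Y|^2)T^1f+JXg_1$, and integration by parts gives
\[
hXf=f-Pf-\int_{-\infty}^{\infty}\big((X\psi)g_1\big)\circ\varphi^t\,dt .
\]
The function $X\psi$ is homogeneous of degree $0$ and supported in both cones. The previous estimate therefore applies to each half of this integral.
\end{proof}

\subsection{Division and smoothing}

\begin{lemm}\label{l:div}
For every $k\geq1$ there is $k'$ such that every invariant $C^{k'}$ function $f$ satisfies $df=\sum a_i\,dq_i$, with $a_i$ invariant and $\norm{a_i}_{\delta,k}\lesssim\delta^{-2}\norm f_{\delta,k'}$.
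\end{lemm}

\begin{proof}
In a regular block take $a_i=\partial_\xi f$. In any other block $b$, the gradients $\nabla q_i$ are orthogonal, have length $|y_b|$, and for $y_b\neq0$ span the orthogonal complement of the $X_i$. So $a_i=\langle\nabla f,\nabla q_i\rangle/|y_b|^2$, which gives the estimate for $|y_b|\ge\delta$.

For $|y_b|\le\delta$, use the variable $y_b/\delta$, which brings out the factor $\delta^{-2}$. The Taylor polynomial of degree $k+2$ of $f$ in this variable is invariant. It is therefore a polynomial in the $q_i$ of the block, and contributes a polynomial to $a_i$. The remainder vanishes to order $k+3$, and contributes a function bounded in $C^k$.

Lastly, the Lie derivative of $df=\sum a_i\,dq_i$ along $X_j$ gives $\sum(X_ja_i)\,dq_i=0$, so the $a_i$ are invariant.
\end{proof}

\begin{lemm}\label{l:smooth}
Let $0<\eta<1$, $\delta'=\delta^{1+\eta}$, and let $k_0\geq4(r+15)/\eta$ be an integer. For every $k\ge2$ and every $f\in C^{k_0}$ there is $f'\in C^k$, invariant if $f$ is, with
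\[
\norm{f'-f}_{C^2}\lesssim\delta^r\norm f_{\delta,k_0},\qquad
\norm{f'}_{\delta',k}\lesssim\delta^{-\eta}\norm f_{\delta,k_0}.
\]
\end{lemm}

\begin{proof}
Assume $\norm f_{\delta,k_0}=1$. Let $\kappa$ be smooth, supported in the unit ball, with integral $1$ and with vanishing moments of orders $1,\dots,k_0$. Using the weights $\ell'_b$ of $\delta'$, put
\[
Sf(y)=\int f\big((y_b+\ell'_b(y)t_b)_b\big)\,\kappa(t)\,dt .
\]
After a change of variables the derivatives fall on the kernel, so $\norm{Sf}_{\delta',j}\lesssim1$ for each $j$. Taylor's formula and $\ell'_b/\ell_b\le\delta^\eta$ give $|Sf-f|\lesssim\delta^{\eta k_0}$. By \eqref{eq:interp} with $L=4$, and since $\ell_b'\gtrsim\delta^4$, we get $\norm{Sf-f}_{C^2}\lesssim\delta^{\eta k_0/2-8}$. If invariance is not required, we take $f'=Sf$.

If $f$ is invariant, then $|d_qSf|\lesssim\delta^{\eta k_0/2-8}$, while $\norm{d_qSf}_{\delta',2j}\lesssim\delta^{-4}$ for each $j$. Hence $\norm{d_qSf}_{\delta',j}\lesssim\delta^{\eta k_0/4-6}$ for each $j$. Apply Proposition~\ref{p:hom} at scale $\delta'$ and order $k$, and take $f'=\Pi Sf=Sf-\cH d_qSf$. Then $\norm{f'-Sf}_{\delta',k}\lesssim\delta^{\eta k_0/4-7}$, and so $\norm{f'-Sf}_{C^2}\lesssim\delta^{\eta k_0/4-15}\le\delta^r$.
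\end{proof}

The system itself will be smoothed by an ordinary convolution. We put $F^\delta=\kappa_\delta*F$, where $\kappa_\delta=\delta^{-2n}\kappa(\cdot/\delta)$ and $\kappa$ is as above, with vanishing moments up to order $2r$. Then $|F^\delta-F|\lesssim\delta^r$ and $|\partial^\alpha F^\delta|\lesssim\delta^{-|\alpha|}$. The next commutator estimate, of the kind used in \cite{CET}, shows that no derivative is lost in the brackets.

\begin{lemm}\label{l:comm}
We have $|\{f_i^\delta,f_j^\delta\}|\lesssim\delta^r$.
\end{lemm}

\begin{proof}
As $\{f_i,f_j\}=0$, the bracket is a signed sum of terms $B(a,b)=a^\delta b^\delta-(ab)^\delta$ with $a,b\in C^{r-1}$. Fix a point $y$. Since $B$ vanishes when one argument is constant, we may assume $a(y)=b(y)=0$. Split $a$ and $b$ into Taylor polynomial at $y$ and remainder. On the $\delta$-ball about $y$, all four parts are $O(\delta)$ and the remainders are $O(\delta^{r-1})$. The convolution fixes polynomials of degree $\le2r$, so $B$ vanishes on the pair of polynomials. The three other terms are $O(\delta^r)$.
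\end{proof}

\section{Proof of the theorem for all Williamson types}\label{s:iter}

\subsection{Reduction to a small perturbation}

Let $d$ be the rank of $dF(m)$. After an affine change in the target, there are Darboux coordinates in which $f_i=\xi_i+O(|y|^2)$ for $i\le d$ and $f_i=Q_i+o(|y|^2)$ for $i>d$, with $Q_i$ quadratic. The $Q_i$ commute with each other and with $\xi_1,\dots,\xi_d$. Let $y''$ denote the last $2(n-d)$ coordinates. By Williamson's classification we may assume
\[
Q_i=q_i(y'')+\sum_{j\le d}\xi_j\lambda_{ij}(y'')+b_i(\xi_1,\dots,\xi_d),
\]
with $\lambda_{ij}$ linear. A generic combination of the $q_i$, $i>d$, is non-degenerate in $y''$. The mixed terms of the same combination of the $Q_i$ are removed by the time-one flow of a quadratic form $\sum\xi_j\lambda_j(y'')$. Commutation with this combination then forces all the $\lambda_{ij}$ to vanish. Finally we subtract $b_i(f_1,\dots,f_d)$ from $f_i$.

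Now $\varepsilon^{-\deg q_i}f_i(\varepsilon y)\to q_i$ in $C^r$ on every ball as $\varepsilon\to0$. This rescaling preserves both the hypothesis and the conclusion of Theorem~\ref{th:gen}. So we may assume that $F-q$ is as small as we wish in $C^r$, on a fixed ball containing the $2$-neighbourhood of $D_1$. All constants below are uniform for $\norm{F-q}_{C^r}\le1$.

\subsection{The inductive lemma}

Fix $p$ with $\mu(s+1)<p<r$. Since $s\geq1$ we have $p>2\mu$, and so $p_1:=\min(r,2p-2\mu)>p$. Fix $\eta\in(0,1)$ so small that
\begin{equation}\label{eq:eta}
p_1-4\eta>p(1+\eta),\qquad p-4\eta>2\mu(1+\eta),\qquad p-\mu-2\eta>\mu s(1+\eta).
\end{equation}
Take $k_0$ as in Lemma~\ref{l:smooth}, and let $k_1\geq k_0$ be an order $k'$ given by Proposition~\ref{p:hom} for $k=k_0$. Then fix an integer $L$, large with respect to all these numbers.

\begin{defi}
A \textbf{$\delta$-normalisation} on $D_\rho$ consists of a $C^{L+1}$ symplectic map $\Psi:D_\rho\to\R^{2n}$, an invariant $C^L$ map $N:D_\rho\to\R^n$ and an invariant $C^L$ matrix $A$, such that $dN=A\,dq$, $|F\circ\Psi-N|\le\delta^p$, and
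\[
\Theta:=\norm{\Psi-\id}_{\delta,0}+\norm{D\Psi-I}_{\delta,L}+\norm{N-q}_{\delta,L}+\norm{A-I}_{\delta,L}\le\tfrac12 .
\]
Matrices are measured in the operator norm.
\end{defi}

\begin{lemm}\label{l:step}
Let $\delta$ be small enough and $\delta'=\delta^{1+\eta}$. Given a $\delta$-normalisation on $D_\rho$ with $\Theta\le\frac14$ and $\rho\geq\frac34$, there is a $\delta'$-normalisation $(\Psi',N',A')$ on $D_{\rho-\sqrt\delta}$ such that
\[
\Theta'\le\Theta+\delta^\eta,\qquad|\Psi'-\Psi|\lesssim\delta^{p-\mu-2\eta},\qquad|N'-N|+|A'-A|\le\delta^\eta .
\]
\end{lemm}

\begin{proof}
We shall decrease $\rho$ by $O(\delta)$ a bounded number of times, hence by less than $\sqrt\delta$ in all.

\emph{Step 1: the error is almost a cocycle.}
Put $H=F^\delta\circ\Psi$, $R=H-N$ and $U=A^{-1}R$, and view $U$ as a $1$-cochain. The weighted derivatives of $\Psi$ of orders $1$ to $L$ are $O(\delta)$, so the chain rule gives $\norm H_{\delta,L}\lesssim1$. Also $|R|\lesssim\delta^p$. As $L$ is large, \eqref{eq:interp} gives
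\[
\norm R_{\delta,k_1}+\norm U_{\delta,k_1}\lesssim\delta^{p-\eta}.
\]
Since $N$ and $A$ are invariant and $\{N_i,\cdot\}=\sum_k A_{ik}X_k$, we have
\[
\{H_i,H_j\}=\sum_{k,l}A_{ik}A_{jl}(X_kU_l-X_lU_k)+\{R_i,R_j\}.
\]
The left-hand side is $O(\delta^r)$, by Lemma~\ref{l:comm} and because $\Psi$ is symplectic. The last term is $O(\delta^{2p-2\mu-2\eta})$. Thus $|d_qU|\lesssim\delta^{p_1-2\eta}$. Interpolating with $\norm{d_qU}_{\delta,L-1}\lesssim\delta^{-\mu}$, we obtain $\norm{d_qU}_{\delta,k_1}\lesssim\delta^{p_1-3\eta}$.

\emph{Step 2: the linear equation.}
Let $\chi=\cH U$ and $\nu=A\,\Pi U$. Then $\nu$ is invariant, $\norm\chi_{\delta,k_0}+\norm\nu_{\delta,k_0}\lesssim\delta^{p-2\eta}$, and
\[
R=\{N,\chi\}+\nu+A\,\cH d_qU .
\]
Lemma~\ref{l:smooth}, with $k$ large with respect to $L$, gives $\chi'$ and an invariant $\nu'$ such that
\begin{equation}\label{eq:chi}
\norm{\chi'-\chi}_{C^2}+\norm{\nu'-\nu}_{C^2}\lesssim\delta^r,\qquad
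\norm{\chi'}_{\delta',k}+\norm{\nu'}_{\delta',k}\lesssim\delta^{p-3\eta}.
\end{equation}
Therefore
\[
R=\{N,\chi'\}+\nu'+E,\qquad\norm E_{\delta,1}\lesssim\delta^{p_1-4\eta}.
\]
This identity also shows that $\norm{\{N,\chi'\}}_{\delta,1}\lesssim\delta^{p-2\eta}$. So the gradients of $\chi'$, $R$ and $\{N,\chi'\}$ are all $O(\delta^{p-\mu-2\eta})$, which is $o(\delta)$.

\emph{Step 3: the new error.}
Let $\varphi^t$ be the hamiltonian flow of $\chi'$. Put $\Psi'=\Psi\circ\varphi^1$ and $N'=N+\nu'$. For $0\le t\le1$ we have $|\varphi^t-\id|\lesssim\delta^{p-\mu-2\eta}$, which gives the bound on $\Psi'-\Psi$. Moreover
\[
H\circ\varphi^1-N'=E+(R\circ\varphi^1-R)-\int_0^1\big(\{N,\chi'\}\circ\varphi^t-\{N,\chi'\}\big)\,dt .
\]
The last two terms are $O(\delta^{2p-2\mu-4\eta})$. Hence $|F\circ\Psi'-N'|\lesssim\delta^{p_1-4\eta}$, which is $o(\delta'^p)$ by \eqref{eq:eta}.

\emph{Step 4: the high derivatives.}
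Let $\varepsilon=\delta^{p-3\eta}\delta'^{-2\mu}$. By \eqref{eq:eta}, $\varepsilon=o(\delta^\eta)$. Lemma~\ref{l:div} applied to $\nu'$ gives $A'$, and
\[
\norm{N'-N}_{\delta',L}+\norm{A'-A}_{\delta',L}\lesssim\varepsilon .
\]
On a $\delta'$-box rescaled to unit size, the vector field of $\chi'$ is $O(\varepsilon)$ in $C^{L+2}$, by \eqref{eq:chi}. So in these coordinates $\varphi^t-\id$ is $O(\varepsilon)$ in $C^{L+1}$ near the centre, and $\varphi^t$ changes the weights by a factor $1+O(\varepsilon)$. Consequently, for every $f$,
\[
\norm{f\circ\varphi^t}_{\delta',j}\le(1+C\varepsilon)\norm f_{\delta',j}\qquad(j\le L+1).
\]
Applying this to $f=\nabla\chi'$ and integrating in $t$, we get $\norm{\varphi^1-\id}_{\delta',L+1}\lesssim\delta'^\mu\varepsilon$. Thus $\norm{D\varphi^1-I}_{\delta',L}\lesssim\varepsilon$. Now
\[
D\Psi'-I=(D\Psi-I)\circ\varphi^1+(D\Psi\circ\varphi^1)(D\varphi^1-I),
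\]
so $\norm{D\Psi'-I}_{\delta',L}\le\norm{D\Psi-I}_{\delta,L}+C\varepsilon$. Altogether $\Theta'\le\Theta+C\varepsilon\le\Theta+\delta^\eta$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:gen}}

Let $\delta_{j+1}=\delta_j^{1+\eta}$. Choose $\delta_0$ so small that Lemma~\ref{l:step} applies and $\sum(\delta_j^\eta+\sqrt{\delta_j})<1/100$. We may assume $|F-q|\le\delta_0^p$, so that $(\id,q,I)$ is a $\delta_0$-normalisation on $D_1$. The lemma gives $\delta_j$-normalisations $(\Psi_j,N_j,A_j)$ for all $j$, all defined on the ball $\{|y|\le\frac12\}$.

On this ball $\norm{\Psi_{j+1}-\Psi_j}_{C^L}\lesssim\delta_{j+1}^{-\mu L}$. The usual interpolation inequality gives
\[
\norm{\Psi_{j+1}-\Psi_j}_{C^s}\lesssim\delta_j^{(p-\mu-2\eta)(1-s/L)-\mu s(1+\eta)} .
\]
By \eqref{eq:eta} the exponent is positive, $L$ being large. So $\Psi_j$ converges in $C^s$ to a symplectic map $\Psi$. The $N_j$ and $A_j$ converge uniformly, hence $N_j$ converges in $C^1$. In the limit $d(F\circ\Psi)=A\,dq$, with $A$ continuous and invertible.

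Since $\Psi$ is $C^1$-close to the identity, $\Psi(y_0)=0$ for some $y_0$ near $0$. The rank of $dq(y_0)$ equals that of $dF(0)$, so only the regular components of $y_0$ can be non-zero. The translation by $y_0$ therefore preserves $dq$, and $\Psi(y_0+\cdot)$ is the required chart. \qed

\section{Optimality of the exponent}\label{s:sharp}

\subsection{The example}

Let $\K=\C$ in the focus-focus case and $\K=\R$ in the hyperbolic case, with $q=zw$ on $\K^2$. Let $\beta\ge0$ be smooth, not identically zero, and supported in $(\frac12,2)$. Let $\psi:\K\to\R$ be smooth, supported in $|c-1|<\frac12$, and equal to $\re c-1$ near $1$. With $\rho_j=4^{-j}$, set
\[
F=q+R,\qquad R=\sum_{j\ge j_0}\frac{\rho_j^r}j\,\beta\Big(\frac{|z|}{\rho_j}\Big)\,\psi\Big(\frac q{\rho_j^2}\Big).
\]
The $j$-th term is supported where $|z|\approx|w|\approx\rho_j$. So $R$ vanishes near each non-zero point of the axes, and by Lemma~\ref{l:dyadic} it is $C^r$ with zero $2$-jet at $0$. If $\K=\C$, then $R$ is real and commutes with $q_2=f_2$, so $F$ is integrable. For $j_0$ large, $F$ is a submersion outside $0$ and $F^{-1}(0)=\{q=0\}$.

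Fix a small $\varrho>0$. For small $E\ge0$, let $y_-(E)=(E/\varrho,\varrho)$ and $y_+(E)=(\varrho,E/\varrho)$. We use two sequences of values of $E$.
\begin{itemize}
\item If $E=\rho_j^2/4$, then $F=q$ near $\{q=E\}$.
\item If $E=\rho_j^2$, then on $\{q=E\}$ we have $F=E$ and $df_1=(1+\varepsilon_j\beta(|z|/\rho_j))\,dq_1$, where $\varepsilon_j=\rho_j^{r-2}/j$.
\end{itemize}
In both cases the flow of $f_1$ takes $y_-(E)$ to $y_+(E)$, in a time $T(E)=\log(\varrho^2/E)-\Delta(E)$, where
\begin{equation}\label{eq:Delta}
\Delta(\rho_j^2/4)=0,\qquad
\Delta(\rho_j^2)=\int\frac{\varepsilon_j\beta(u)}{1+\varepsilon_j\beta(u)}\,\frac{du}u\ \approx\ \varepsilon_j .
\end{equation}

\begin{lemm}\label{l:no}
Let $s>r/2-1$. There is no $C^s$ symplectic chart $\Psi$ which preserves or exchanges the germs of the two axes, and for which $F\circ\Psi$ is a function of $q$ on each component of $\{q\ne0\}$.
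\end{lemm}

\begin{proof}
Suppose there is one, and write $\Psi^{-1}=(Z,W)$. We may assume that $s$ is not an integer. Composing with $(z,w)\mapsto(-w,z)$ if necessary, we may also assume that each axis is preserved. Then $W(y_-(0))\ne0$ and $Z(y_+(0))\ne0$.

Let $c(E)=(ZW)(y_-(E))$. For $E>0$, the points $\Psi^{-1}(y_-(E))$ lie in one component of $\{q\ne0\}$. There $F\circ\Psi=G(q)$, with $G$ of class $C^1$. Define $\gamma_i(E)\in\K$ by $dG_i=\re(\gamma_i(E)\,dc)$ at $c(E)$. Along the orbit of $y_-(E)$, the flow of $f_i$ multiplies $Z$ by $e^{t\gamma_i}$ and $W$ by $e^{-t\gamma_i}$. Near $y_-(0)$, this flow is the linear flow $\varphi_i^t$ of $q_i$. So for a fixed small $t>0$,
\[
\gamma_i(E)=-\frac1t\log\frac{W(\varphi_i^ty_-(E))}{W(y_-(E))},
\]
and $\gamma_i$ is $C^s$ up to $E=0$.

The $\gamma_i(0)$ are linearly independent over $\R$. Otherwise $W$ would be constant along the orbit through $y_-(0)$ of a non-trivial combination of the $q_i$. As $Z=0$ on this orbit, this would contradict injectivity.

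Since $G(c(E))=E$, the inverse function theorem now shows that $c'(E)=(dG)^{-1}(1)$ for small $E>0$. This derivative is $C^s$ and non-zero up to $E=0$. As $c(0)=0$, the same is true of $c(E)/E$.

On our two sequences, $T(E)\re\gamma_1(E)$ equals
\[
\log|Z(y_+(E))|+\log|W(y_-(E))|-\log|c(E)|,
\]
which is $-\log E$ plus a $C^s$ function. Letting $E\to0$ gives $\re\gamma_1(0)=1$. We divide by $\re\gamma_1$ and use Taylor's formula. This gives polynomials $P_0,P_1$ of degree $<s$ such that, on both sequences,
\[
\Delta(E)=P_1(E)\log E+P_0(E)+O(E^s|\log E|).
\]
The first relation in \eqref{eq:Delta} forces $P_0=P_1=0$. The second then gives $\rho_j^{r-2}/j=O(j\rho_j^{2s})$, which is false because $2s>r-2$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:sharp}}

(a) If $F\circ\Psi=G\circ q$ with $G$ a local homeomorphism, then $\Psi$ preserves the germ of $\{q=0\}$. It therefore permutes the two components of $\{q=0\}\setminus0$, and Lemma~\ref{l:no} applies.

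\medskip
(b) Choose a hyperbolic or focus-focus block $b$. Replace $q$ on this block by the example above, which we now call $F_b$, and keep the other components of $q$. Suppose that $\Psi$ is a $C^s$ chart satisfying \eqref{eq:nf}, with $s\ge1$. We shall extract from it a chart for $F_b$.

Let $(x',\xi')$ be the coordinates of the regular blocks. Let $V$ be the set where the regular components of $F$ vanish, and the differentials of all the other components outside $b$ vanish. It is the product of the block $b$ with the $x'$-space. By \eqref{eq:nf}, the $C^s$ manifold $V'=\Psi^{-1}(V)$ is locally invariant under the flows of all the $q_i$.

Being invariant, $T_0V'$ splits along the regular and the singular blocks. The differentials at $0$ of the regular components of $F\circ\Psi$ are independent and invariant, so they span the $d\xi'$. The regular part of $T_0V'$ is therefore the $x'$-space. The rank of $\omega_0$ on $T_0V'$ is the dimension of $b$, so the singular part $B$ is symplectic of that dimension. The weights of the linear action on the singular blocks are distinct, hence $B$ is a sum of blocks.

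Thus $V'$ is a graph over $B\times\{x'\}$. Its components in the other singular blocks are fixed by the flows of those blocks, so they vanish. Restrict the graph to $x'=0$, apply $\Psi$, and project to the block $b$. This gives a $C^s$ symplectomorphism $\Psi_b$ from $(B,0)$ to that block, and $F_b\circ\Psi_b$ is invariant.

If $b$ is hyperbolic, $B$ is not elliptic, because $F_b$ is not constant on any loop around $0$. If $b$ is focus-focus, $B$ is not a sum of two planes, because an invariant map has rank at most $1$ on each of them, whereas $F_b$ is a submersion outside $0$. So $B$ is a block of the same kind as $b$.

By invariance, $F_b\circ\Psi_b$ is a function of $q$ on each component of $\{q\ne0\}$, and it vanishes on the axes. The $C^1$ diffeomorphism $\Psi_b$ thus maps the axes into $F_b^{-1}(0)=\{q=0\}$, so it permutes their germs. Lemma~\ref{l:no} gives $s\le r/2-1$. \qed

\end{document}
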